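\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Ball's extension problem by one application of Kirszbraun's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Naor's theorem that $L_1$-valued Lipschitz functions on subsets of a Hilbert space have Lipschitz extensions to the whole space. The Lipschitz constant increases by a factor of at most $4$. The proof applies Kirszbraun's theorem once, to an explicit Hilbertian metric that incorporates the distance to the subset. It uses no nets, no gluing of scales and no Markov chains. Separately, we shorten the proofs of Naor's permanence results for general source spaces.
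\end{abstract}

\maketitle

\section{Introduction}

For metric spaces $S$ and $T$, let $\ee(S;T)$ be the infimum of those $K\in[1,\infty]$ for which every $L$-Lipschitz function from a subset of $S$ to $T$ has a $KL$-Lipschitz extension to $S$. Kirszbraun's theorem~\cite{Kir34} (see~\cite[Chapter~1]{BL00}) says that if $S$ and $T$ are Hilbert spaces, then one can always extend without increasing the Lipschitz constant. Ball~\cite{Bal92} asked whether $\ee(\ell_2;L_1)$ is finite, and Naor~\cite{Nao26} recently proved that it is. Our purpose is to give a simpler proof, which also yields a small explicit constant. Scalars are real throughout.

\begin{theorem}\label{thm:main}
For every Hilbert space $(H,|\cdot|)$ and every $\sigma$-finite measure $\mu$ we have $\ee(H;L_1(\mu))\le 4$.
\end{theorem}

We need one lemma about the source and one about the target. They are proved in Section~\ref{sec:source} and Section~\ref{sec:target}, respectively.

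\begin{lemma}\label{lem:source}
For every function $\delta:H\to[0,\infty)$ there is a mapping $J$ from $H$ to a Hilbert space such that
\begin{equation}\label{eq:J}
\forall x,y\in H,\qquad \|J(x)-J(y)\|^2=\sqrt{|x-y|^2+2\delta(x)^2+2\delta(y)^2}-\delta(x)-\delta(y).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:target}
There are a Hilbert space $Z$ and mappings $g:L_1(\mu)\to Z$ and $h:Z\to L_1(\mu)$ with $h\circ g=\Id$, such that all $u,v\in L_1(\mu)$ and $z,w\in Z$ satisfy $\|g(u)-g(v)\|^2=\|u-v\|_1$ and
\begin{equation}\label{eq:h}
\|h(z)-h(w)\|_1\le 2\|z-w\|\big(\|z-g(u)\|+\|w-g(u)\|\big).
\end{equation}
\end{lemma}

\begin{proof}[Deduction of Theorem~\ref{thm:main} from Lemma~\ref{lem:source} and Lemma~\ref{lem:target}]
Let $\emptyset\ne A\subseteq H$ and let $f:A\to L_1(\mu)$ be $1$-Lipschitz. Apply Lemma~\ref{lem:source} with $\delta(x)=\dist(x,A)$. For $a,b\in A$,
\[
\|g(f(a))-g(f(b))\|^2=\|f(a)-f(b)\|_1\le |a-b|=\|J(a)-J(b)\|^2 .
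\]
Thus $J(a)\mapsto g(f(a))$ is well defined and $1$-Lipschitz. Extend it by Kirszbraun's theorem and precompose with $J$. This gives an extension $\Gamma:H\to Z$ of $g\circ f$ with $\|\Gamma(x)-\Gamma(y)\|\le\|J(x)-J(y)\|$ for all $x,y\in H$. Then $F=h\circ\Gamma$ extends $f$.

Fix $x,y\in H$, and write $s=\delta(x)$, $t=\delta(y)$ and $R=\sqrt{|x-y|^2+2s^2+2t^2}$. If $a\in A$, then $s\le|x-a|$, so
\[
\|\Gamma(x)-g(f(a))\|^2\le\sqrt{|x-a|^2+2s^2}-s\le |x-a|,
\]
and likewise for $y$. Hence~\eqref{eq:h} with $u=f(a)$ gives
\[
\|F(x)-F(y)\|_1^2\le 8(R-s-t)\big(|x-a|+|y-a|\big).
\]
The infimum of the last factor over $a\in A$ is at most $|x-y|+2\min\{s,t\}\le R+s+t$. As $|s-t|\le|x-y|$, we conclude that
\[
\|F(x)-F(y)\|_1^2\le 8\big(R^2-(s+t)^2\big)=8\big(|x-y|^2+(s-t)^2\big)\le 16|x-y|^2.\qedhere
\]
\end{proof}

The plan of this argument comes from~\cite{Nao26}: compose $f$ with a H\"older mapping $g$, extend $g\circ f$ so that it becomes more regular away from $A$, and return by a ``de-H\"oldering'' mapping $h$. The longest step in~\cite{Nao26} is the middle one. There, $g\circ f$ is extended separately from a $2^k$-net of $A$ for every $k\in\Z$, these extensions are interpolated, and the result is estimated case by case. Our contribution is that the single metric~\eqref{eq:J}, with $\delta=\dist(\cdot,A)$, replaces this entire step. Lemma~\ref{lem:source} itself is an instance of the classical theory of negative definite kernels~\cite[Chapter~3]{BCR84}. For $\delta=0$ it is Schoenberg's snowflake embedding~\cite{Sch38}, and we prove it by his argument.

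Apart from its constants, Lemma~\ref{lem:target} for Lebesgue measure is a case of~\cite[Corollary~4]{Nao26}, which is obtained there by an infimal convolution. We use instead the standard representation of $L_1$ by cuts, together with a scalar function that fixes the integers and has vanishing derivative at them. The latter device, in the form of the cubic $3r^2-2r^3$ on $[0,1]$, is due to Cheng, Wang and Xiang~\cite{CWX26}. An estimate like~\eqref{eq:h} for that cubic appears in~\cite[Section~3]{OAI26}, where a martingale argument then shows that $\ell_1$ has metric Markov cotype $2$. By the extension theorem of~\cite{Bal92,MN13}, this is another route to $\ee(\ell_2;\ell_1)<\infty$. A proof by Mendel and Naor that $L_1$ has metric Markov cotype $2$ is announced in~\cite{Nao26}. We neither use nor reprove that result.

\smallskip

Naor derives $\ee(\ell_2;L_1)<\infty$ from statements about arbitrary source spaces, to which Lemma~\ref{lem:source} does not apply. They are not needed for Theorem~\ref{thm:main}, but they too have short proofs, which we include. We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. All metrics are denoted by $d$. A \emph{conical geodesic bicombing} on a metric space $Z$ assigns to each $z,w\in Z$ a constant speed geodesic $\gamma(z,w,\cdot):[0,1]\to Z$ from $z$ to $w$, so that
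\begin{equation}\label{eq:conical}
d\big(\gamma(z,w,t),\gamma(z',w',t)\big)\le(1-t)d(z,z')+td(w,w').
\end{equation}
Line segments in a Banach space are an example.

\begin{prop}[{\cite[Theorem~6, Proposition~5, Corollary~7]{Nao26}}]\label{prop:general}
Let $S,M,Z$ be complete metric spaces, and suppose that $Z$ has a conical geodesic bicombing.
\begin{enumerate}
\item[(i)] If $\omega:[0,\infty)\to[0,\infty)$ is continuous, concave and nondecreasing, and vanishes exactly at $0$, then $\ee((S,\omega\circ d);Z)\lesssim\ee(S;Z)$. If $Z$ is a Banach space, the same holds when the extensions on both sides are required to depend linearly on the function being extended.
\item[(ii)] Let $0<\theta\le1$ and $\alpha,\beta>0$. Suppose that $g:M\to Z$ and $h:Z\to M$ satisfy $h\circ g=\Id$, and that for all $u,v\in M$ and $z,w\in Z$ we have $d(g(u),g(v))\le\alpha d(u,v)^\theta$ and
\begin{equation}\label{eq:three}
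d\big(h(z),h(w)\big)^\theta\le\beta d(z,w)^\theta\big(d(z,g(u))+d(w,g(u))\big)^{1-\theta}.
\end{equation}
Then every $L$-Lipschitz function from a subset of $S$ to $M$ has an $L'$-Lipschitz extension to $S$ with $(L')^\theta\lesssim\alpha\beta\,\ee(S;Z)L^\theta$.
\item[(iii)] If $1\le p\le q<\infty$, then $\ee(S;L_p)^{p/q}\lesssim\ee(S;L_q)$.
\end{enumerate}
\end{prop}

The definition of a de-H\"oldering factorization in~\cite{Nao26} has the maximum of $d(z,w)$ and $d(\{z,w\},g(M))$ in place of the sum in~\eqref{eq:three}. That maximum is at most the sum, so (ii) covers all such factorizations of the identity. For Proposition~\ref{prop:general} we keep Naor's constructions, and only their verification is shorter; see Section~\ref{sec:general}.

The applications in~\cite{Nao26} follow as they do there. Part (iii) and~\cite{NPSS06} give $\ee(L_q;L_p)\lesssim\sqrt{q\log q}$ for $1\le p\le2\le q<\infty$. Theorem~\ref{thm:main} and~\cite{MM16,CNR25} give vertex cut sparsifiers of quality $O(\sqrt{\log n})$ on $n$ terminals.

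\section{Proof of Lemma~\ref{lem:source}}\label{sec:source}

We use Schoenberg's criterion~\cite{Sch38} (see~\cite[Chapter~3]{BCR84}): a symmetric real kernel $\psi$ that vanishes on the diagonal equals $\|J(x)-J(y)\|^2$ for some Hilbert space-valued $J$ if and only if $\sum_{i,j}c_ic_j\psi(x_i,x_j)\le0$ for all points $x_1,\dots,x_n$ and all $c_1,\dots,c_n\in\R$ with $\sum_ic_i=0$.

Let $\psi(x,y)$ be the right hand side of~\eqref{eq:J}. It is symmetric and vanishes on the diagonal. Let $Q(x,y)$ be the expression under the square root. For $\lambda>0$ the kernel
\[
e^{-\lambda Q(x,y)}=e^{-\lambda(|x|^2+2\delta(x)^2)}\,e^{-\lambda(|y|^2+2\delta(y)^2)}\sum_{k=0}^\infty\frac{(2\lambda)^k}{k!}\langle x^{\otimes k},y^{\otimes k}\rangle
\]
is positive semidefinite. Also, $\sqrt Q=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\lambda Q})\lambda^{-3/2}\ud\lambda$. If $\sum_ic_i=0$, then terms that depend on at most one of $i,j$ drop out of the double sum. Therefore
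\[
\sum_{i,j}c_ic_j\psi(x_i,x_j)=\sum_{i,j}c_ic_j\sqrt{Q(x_i,x_j)}=-\frac1{2\sqrt\pi}\int_0^\infty\Big(\sum_{i,j}c_ic_je^{-\lambda Q(x_i,x_j)}\Big)\frac{\mathrm{d}\lambda}{\lambda^{3/2}}\le0,
\]
as required.\qed

\section{Proof of Lemma~\ref{lem:target}}\label{sec:target}

The function $\varphi(r)=4\int_0^r\dist(\tau,\Z)\ud\tau$ fixes every integer. For $k\in\Z$ we have $\dist(\tau,\Z)\le|\tau-k|$, and $|\tau-k|$ is convex in $\tau$. Hence
\begin{equation}\label{eq:phi}
\forall r,r'\in\R,\ \forall k\in\Z,\qquad|\varphi(r)-\varphi(r')|\le2|r-r'|\big(|r-k|+|r'-k|\big).
\end{equation}
Let $\Omega$ be the space on which $\mu$ is defined, and let $Z=L_2(\Omega\times\R)$, with Lebesgue measure on $\R$. Put
\[
g(u)(\xi,\tau)=\mathbf 1_{\{\tau<u(\xi)\}}-\mathbf 1_{\{\tau<0\}}\qquad\text{and}\qquad h(z)(\xi)=\int_\R\varphi\big(z(\xi,\tau)\big)\ud\tau .
\]
The function $|g(u)-g(v)|$ is the indicator of the region between the graphs of $u$ and $v$, so $\|g(u)-g(v)\|^2=\|u-v\|_1$. As $g(0)=0$, this also shows that $g(u)\in Z$. By~\eqref{eq:phi} we have $|\varphi(r)|\le2r^2$, so $h$ maps $Z$ to $L_1(\mu)$. Since $g(u)$ is integer-valued, $h(g(u))(\xi)=\int_\R g(u)(\xi,\tau)\ud\tau=u(\xi)$. For the same reason we may apply~\eqref{eq:phi} pointwise with $k=g(u)(\xi,\tau)$, to get
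\[
\|h(z)-h(w)\|_1\le2\int_{\Omega\times\R}|z-w|\big(|z-g(u)|+|w-g(u)|\big).
\]
The Cauchy--Schwarz inequality gives~\eqref{eq:h}. This completes the proof of Lemma~\ref{lem:target}, and so of Theorem~\ref{thm:main}.\qed

\section{Proof of Proposition~\ref{prop:general}}\label{sec:general}

We may assume that $E=\ee(S;Z)<\infty$. By completeness it suffices to extend from a nonempty closed set $A\subseteq S$. Write $\delta(x)=\dist(x,A)$. The role of Lemma~\ref{lem:source} is now played by the following form of~\cite[Lemma~12]{Nao26}.

\begin{lemma}\label{lem:scales}
Let $\omega$ be as in (i), and put $\lambda(r)=E\omega(r)/r$ for $r>0$. If $f:A\to Z$ satisfies $d(f(a),f(b))\le\omega(d(a,b))$ for all $a,b\in A$, then it has an extension $\Gamma:S\to Z$ such that for distinct $x,y\in S$,
\begin{equation}\label{eq:scales}
d\big(\Gamma(x),\Gamma(y)\big)\lesssim\lambda(R)D,\qquad\text{where }D=d(x,y)\text{ and }R=D+\delta(x)+\delta(y).
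\end{equation}
If $Z$ is a Banach space and $E$ is the modulus for linear extension, then $\Gamma$ can be given by a linear operator that does not depend on $\omega$.
\end{lemma}

\begin{proof}[Deduction of Proposition~\ref{prop:general} from Lemma~\ref{lem:scales}]
(i) By concavity $\lambda$ is nonincreasing, so $\lambda(R)D\le E\omega(D)$. Now apply the lemma to positive multiples of $\omega$.

(ii) Let $f:A\to M$ be $L$-Lipschitz with $L>0$, and put $B=E\alpha L^\theta$. The lemma, with $\omega(r)=\alpha(Lr)^\theta$, extends $g\circ f$ to a mapping $\Gamma$ with $d(\Gamma(x),\Gamma(y))\lesssim BR^{\theta-1}D\le BD^\theta$. Then $h\circ\Gamma$ extends $f$. Given $x\ne y$, choose $a\in A$ with $d(x,a)+d(y,a)\le2R$. Both $\Gamma(x)$ and $\Gamma(y)$ lie within $O(BR^\theta)$ of $\Gamma(a)=g(f(a))$, so~\eqref{eq:three} gives
\[
d\big(h(\Gamma(x)),h(\Gamma(y))\big)^\theta\lesssim\beta\big(BR^{\theta-1}D\big)^\theta\big(BR^\theta\big)^{1-\theta}=\alpha\beta E(LD)^\theta .
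\]

(iii) Put $\theta=p/q$ and $m=1/\theta$. The metric $|u-v|^\theta$ on $\R$ embeds isometrically into $\ell_2$ by~\cite{Sch38}, and $\ell_2$ embeds isometrically into $L_q$ as a span of independent Gaussians. So there is $g:\R\to L_q$ with $g(0)=0$ and $\|g(u)-g(v)\|^m=|u-v|$. As in~\cite{Nao26}, we adapt McShane's formula~\cite{McS34}:
\[
\forall z\in L_q,\qquad h(z)=\inf_{v\in\R}\big(v+(2\|z-g(v)\|)^m\big).
\]
Fix $u\in\R$ and $r\ge0$, and let $z$ lie in the ball $\|z-g(u)\|\le r$. If $\Delta=\|g(v)-g(u)\|\ge4r$, then
\[
v+(2\|z-g(v)\|)^m\ge v+(\Delta+2r)^m\ge v+|u-v|+(2r)^m\ge u+(2\|z-g(u)\|)^m .
\]
On this ball we may therefore restrict the infimum to those $v$ with $\Delta\le4r$. In particular $h$ is finite, and taking $r=0$ gives $h(g(u))=u$. For these $v$ we have $\|z-g(v)\|\le5r$, so $h$ is $2m(10r)^{m-1}$-Lipschitz on the ball. Taking $r=\|z-g(u)\|+\|w-g(u)\|$ yields~\eqref{eq:three} for $M=\R$ and $Z=L_q$, with $\beta=20$.

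Now let $g$ and $h$ act pointwise on $L_p$ and $L_q(L_q)$, respectively. Then $\|g\circ u-g\circ v\|=\|u-v\|_p^\theta$ for $u,v\in L_p$. Take $L_q$ norms in the pointwise inequality~\eqref{eq:three}. By the inequalities of H\"older and Minkowski, all $z,w\in L_q(L_q)$ and $u\in L_p$ satisfy
\[
\|h\circ z-h\circ w\|_p^\theta\le20\|z-w\|^\theta\big(\|z-g\circ u\|+\|w-g\circ u\|\big)^{1-\theta}.
\]
The case $u=0$, $w=0$ shows that $h\circ z\in L_p$. Since $L_q(L_q)$ is isometric to $L_q$, part (ii) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Since $\lambda(r)$ is nonincreasing and $r\lambda(r)$ is nondecreasing, $\lambda(r)\asymp\lambda(r')$ whenever $r\asymp r'$. For $r\in\{2^k:k\in\Z\}$, let $N_r$ be a maximal $r$-separated subset of $A$. The restriction of $f$ to $N_r$ is $(\omega(r)/r)$-Lipschitz, so it has a $2\lambda(r)$-Lipschitz extension $\Phi_r:S\to Z$. For $r=(1+\tau)2^k$ with $0<\tau<1$, put $\Phi_r(x)=\gamma(\Phi_{2^k}(x),\Phi_{2^{k+1}}(x),\tau)$. Then all $r>0$, $x,y\in S$ and $a\in A$ satisfy
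\begin{equation}\label{eq:two}
d\big(\Phi_r(x),\Phi_r(y)\big)\lesssim\lambda(r)d(x,y)\qquad\text{and}\qquad d\big(\Phi_r(x),f(a)\big)\lesssim\lambda(r)\big(r+d(x,a)\big).
\end{equation}
Indeed, if $r$ is a power of $2$, the second bound follows by passing through a point of $N_r$ within distance $r$ of $a$. Both bounds carry over to the other values of $r$ by~\eqref{eq:conical}, because $\gamma(z,z,\tau)=z$.

Define $\Gamma=f$ on $A$ and $\Gamma(x)=\Phi_{\delta(x)}(x)$ off $A$. Let $x\ne y$, with $s=\delta(x)\le t=\delta(y)$. Note that $t\le s+D$.

Suppose that $D\le s$, so that $t\le2s$ and $R\asymp s$. By the second bound in~\eqref{eq:two}, we have $d(\Phi_{2^k}(x),\Phi_{2^{k+1}}(x))\lesssim s\lambda(s)$ when $2^k\asymp s$. Hence the piecewise geodesic path $r\mapsto\Phi_r(x)$ has speed $O(\lambda(s))$ on $[s,2s]$, and
\[
d\big(\Gamma(x),\Gamma(y)\big)\le d\big(\Phi_s(x),\Phi_t(x)\big)+d\big(\Phi_t(x),\Phi_t(y)\big)\lesssim\lambda(s)(t-s)+\lambda(t)D\lesssim\lambda(R)D .
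\]

Suppose that $D>s$, so that $t\le2D$ and $R\asymp D$. Choose $a,b\in A$ with $d(x,a)\le2s$ and $d(y,b)\le2t$. Then $d(a,b)\le7D$. Passing through $f(a)$ and $f(b)$ and using~\eqref{eq:two}, we get
\[
d\big(\Gamma(x),\Gamma(y)\big)\lesssim E\omega(s)+\omega(7D)+E\omega(t)\lesssim E\omega(D)\asymp\lambda(R)D .
\]
This proves~\eqref{eq:scales}. In the linear setting, obtain each $\Phi_{2^k}$ from a fixed linear extension operator, and let $\gamma$ consist of line segments.
\end{proof}

\end{document}
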